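\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.12in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Mainthm}{Theorem}
\renewcommand{\theMainthm}{\Alph{Mainthm}}
\newtheorem{Maincor}[Mainthm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Optimal linear repetitivity: cut and project rigidity and Rauzy's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the most repetitive non-periodic patterns on the line. Let $\tau$ be the golden ratio. If the repetitivity function of a non-periodic Delone set in $\R$ satisfies $\limsup \rho(r)/r<\tau+2$, then the set is mutually locally derivable with a cut and project set whose window is an interval. No structure is assumed, and the constant is sharp. It follows that the least possible value of this upper limit is $\tau+1$, attained only by patterns of Fibonacci type. This proves Rauzy's conjecture of 1983, that the recurrence function of every non-periodic sequence satisfies $\limsup R(n)/n\geq(5+\sqrt5)/2$. We also find the optimal constant for positivity of weights, which extends Hurwitz's theorem from rotations to all minimal subshifts. In higher dimensions we give a lower bound independent of the dimension, show that the one-dimensional bound can fail, and show that positivity of weights does not imply linear repetitivity.
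\end{abstract}

\maketitle

\section*{Introduction}

A pattern without periods may still come very close to repeating itself. For a Delone set $\Lambda\subset\R^d$ this is measured by the \emph{repetitivity function} $\rho(r)$: the least $R$ such that a translate of every $r$-patch is centred within distance $R$ of each point of $\Lambda$. Lagarias and Pleasants proved that $\Lambda$ is a crystal as soon as $\rho(r)<r/3$ for one value of $r$ \cite{LP02}. They asked which aperiodic sets are the simplest, and proposed the \emph{linearly repetitive} ({\bf LR}) ones, those with $\rho(r)\ll r$, as models of perfectly ordered quasicrystals \cite{LP03}.

Much is known about which cut and project sets are {\bf LR}. For canonical $2$-to-$1$ schemes the answer goes back to Morse and Hedlund \cite{MH40}: the slope must be badly approximable. Cubical windows were treated by Haynes, Koivusalo and Walton \cite{HKW}. Koivusalo and Walton \cite{KW} showed that, for weakly homogeneous polytopal schemes, {\bf LR} amounts to minimal complexity together with a Diophantine condition, and Walton \cite{Wal} extended this to general polytopal windows.

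All of these results start from a lattice and a window. One would also like to go the other way, and deduce the existence of a lattice and a window from repetitivity. Property {\bf LR} alone is not enough, since the Thue--Morse pattern is {\bf LR} and does not have pure point diffraction. So we consider the \emph{repetitivity constant}
\[
\lambda(\Lambda):=\limsup_{r\to\infty}\frac{\rho(r)}{r}.
\]

On the line, the problem of minimising this constant is much older than quasicrystals. The \emph{recurrence function} $R(n)$ of a sequence over a finite alphabet is the least length such that every subword of that length contains all subwords of length $n$. For the sequence of gaps of $\Lambda$ we have $\limsup R(n)/n=\lambda(\Lambda)+1$. Morse and Hedlund introduced $R$, proved that $R(n)\geq 2n$ for non-periodic sequences, and computed it for Sturmian sequences \cite{MH38,MH40}. Among the latter the Fibonacci sequence is best, with $\lambda=\tau+1$, where $\tau=(1+\sqrt5)/2$. Rauzy conjectured that no non-periodic sequence does better \cite{Rau}; see \cite{ABM}, where a misprint in the original statement is corrected. The best general bound known to us is Cassaigne's $\limsup R(n)/n\geq3$, that is, $\lambda\geq2$ \cite{Cas01}.

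In this paper we prove the conjecture, as a consequence of a sharp inverse theorem. We write MLD for `mutually locally derivable'.

\begin{Mainthm}\label{thm: main}
Let $\Lambda\subset\R$ be a repetitive, non-periodic Delone set with $\lambda(\Lambda)<\tau+2$. Then $\Lambda$ is MLD to a canonical $2$-to-$1$ cut and project set, and
\[
\lambda(\Lambda)=1+\limsup_{k\to\infty}\frac{q_{k+1}}{q_k},
\]
where the $q_k$ are the denominators of the convergents of its slope.

The constant is sharp: some repetitive, non-periodic $\Lambda$ with $\lambda(\Lambda)=\tau+2$ is not MLD to any $2$-to-$1$ cut and project set whose window is a finite union of intervals.
\end{Mainthm}

\begin{Maincor}[Rauzy's conjecture]\label{cor: Rauzy}
Every non-periodic sequence over a finite alphabet satisfies
\[
\limsup_{n\to\infty}\frac{R(n)}{n}\geq\frac{5+\sqrt5}{2}.
\]
Equality holds exactly for sequences of Fibonacci type. For all others the upper limit is at least $3+\sqrt2$.
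\end{Maincor}

Fibonacci type means that the sequence is obtained, by replacing letters with words, from a Sturmian sequence whose partial quotients are eventually all equal to $1$ (Definition \ref{def: S}).

An averaged form of {\bf LR} is \emph{positivity of weights} ({\bf PW}), which asks that all $r$-patches have lower frequency $\gg r^{-d}$ \cite{BBL}. For a minimal subshift $X$ with an invariant probability measure $\mu$, the corresponding constant is
\[
L(X,\mu):=\limsup_{n\to\infty}\ \max_{|u|=n}\frac{1}{n\,\mu(u)},
\]
where $u$ runs over the words of $X$. For a Sturmian subshift this is the Lagrange constant of the slope, so the next result contains Hurwitz's theorem.

\begin{Mainthm}\label{thm: weights}
For every infinite minimal subshift $X$ and every invariant probability measure $\mu$ we have $L(X,\mu)\geq\sqrt5$. Equality holds exactly when $X$ is of Fibonacci type, and otherwise $L(X,\mu)\geq 9/4$.
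\end{Mainthm}

The values of $L$ were studied by Ferenczi as a dynamical Lagrange spectrum \cite{Fer}, and Boshernitzan and Delecroix found the minimum of the analogous quantity for interval exchanges \cite{BD}. We do not claim that $9/4$ is optimal.

For $d\geq2$ we have not determined the best constant, but we show that the picture changes.

\begin{Mainthm}\label{thm: higher}\leavevmode
\begin{enumerate}
\item For any norm on $\R^d$, a repetitive Delone set which is not a crystal has $\lambda\geq\sqrt2$.
\item For the maximum norm there is an aperiodic Delone set in $\R^d$ with $\lambda\leq2^{1+2/d}$. This is less than $\tau+1$ when $d\geq6$.
\item For each $d\geq2$ there is an aperiodic, repetitive Delone set in $\R^d$ which satisfies {\bf PW} but not {\bf LR}.
\end{enumerate}
\end{Mainthm}

Properties {\bf PW} and {\bf LR} are equivalent on the line, by a theorem of Boshernitzan (see \cite{BBL}), and for the polytopal schemes of \cite{KW}. Part (3) settles the general case, which is left open in both of those papers.

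\subsection*{Further details on the main theorem}
Cassaigne showed that the Sturmian values of $\lambda$ begin with an infinite increasing sequence $\tau+1$, $2+\sqrt2$, $2+\sqrt{10}/2,\ldots$, with limit approximately $3.586$ \cite{Cas99}. Since $\tau+2\approx3.618$, Theorem \ref{thm: main} shows that this is also the beginning of the set of values for \emph{all} non-periodic patterns on the line. By \cite{Sch}, it also shows that $\lambda<\tau+2$ forces pure point diffraction.

The proof has two parts. The first is an inequality valid in every infinite minimal subshift: at infinitely many scales, the longest return time is asymptotically at least five times the shortest. When $\lambda<\tau+2$ this forces the complexity to be so low that some long word has only two returns. In the second part we recode by these two returns. We show that at large scales the recoding can depart from the Sturmian rule at most once.

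Recoding by returns is due to Durand \cite{Dur}, and Sturmian sequences were characterised through returns by Vuillon \cite{Vui}. Our use of bispecial words follows Cassaigne \cite{Cas97,Cas01}. Starting from a length with a single right special word is a familiar step in work on low complexity, such as \cite{Abe,CP}.

\subsection*{Organisation of paper}
Section \ref{sec: basic} translates the problem into the language of words. Section \ref{sec: five} proves the inequality between return times, and Section \ref{sec: pivots} sets up the recoding. The first part of Theorem \ref{thm: main} and Corollary \ref{cor: Rauzy} are proved in Section \ref{sec: main proof}, and Theorem \ref{thm: weights} in Section \ref{sec: weights}. Section \ref{sec: further} contains the example at the threshold and the proof of Theorem \ref{thm: higher}.

\subsection*{Summary of notation}
\begin{itemize}
\item $X$ : an infinite, minimal, two-sided subshift over a finite alphabet.
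\item $p(n)$, $s(n)$ : the number of words of length $n$, and $p(n+1)-p(n)$.
\item $\ell(n)$, $t(n)$ : the longest and shortest return time of words of length $n$.
\item $w$, $a$, $b$, $Y$ : a pivot, its two returns and its derived subshift (Section \ref{sec: pivots}).
\item $N=|w|+2$ and $E=|a|+|b|-N$ : the scale and the excess of a pivot.
\item $f\ll g$ : $f\leq Cg$ for a constant $C$; $f\asymp g$ : both $f\ll g$ and $g\ll f$.
\end{itemize}

\section{Basic notions for patterns on the line}\label{sec: basic}

Let $X$ be an infinite minimal subshift. Then $s(n)\geq1$ and $p(n)\geq n+1$ for all $n$ \cite{MH38}. A word $u$ of $X$ is {\bf right special} if it can be followed by at least two letters, {\bf left special} if it can be preceded by at least two, and {\bf bispecial} if both hold. An {\bf extension} of $u$ is a word $cud$ of $X$, where $c$ and $d$ are letters.

A {\bf return} of $u$ is the word read from the start of an occurrence of $u$ up to, but not including, the start of the next occurrence. If $r$ is a return of $u$, then $ru$ begins with $u$, and so has period $|r|$. We let $\ell(n)$ and $t(n)$ be the greatest and least lengths of a return of a word of length $n$. Both are non-decreasing, and $t(n)\to\infty$ because $X$ has no periodic point. We have $R(n)=\ell(n)+n-1$, and we set
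\[
\lambda(X):=\limsup_{n\to\infty}\frac{\ell(n)}{n}.
\]

\begin{lemma}\label{lem: Delone}
If $\Lambda\subset\R$ is a repetitive, non-periodic Delone set and $X$ is generated by its sequence of gaps, then $\lambda(\Lambda)=\lambda(X)$.
\end{lemma}

\begin{proof}
There are finitely many gap lengths, so the two quantities are finite together. In that case $\Lambda$ has uniform patch frequencies \cite[Section 6]{LP03}, so $n$ consecutive gaps have total length $(g+o(1))n$, uniformly, for some $g>0$. Hence an $r$-patch determines, and is determined by, a word of length $(2/g+o(1))r$. A subset of $\Lambda$ whose largest gap is $G$ has greatest distance $G/2+O(1)$ from a point of $\Lambda$. The factors $2/g$ and $g/2$ cancel.
\end{proof}

\begin{lemma}\label{lem: periods}
If a word $u$ of $X$ has period $q$ and $p(m)>q$, then $|u|+2\leq\ell(m)+m$. In particular this holds for $m=q$.
\end{lemma}

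\begin{proof}
The word $u$ has at most $q$ distinct subwords of length $m$, so $|u|<R(m)$.
\end{proof}

\subsection{Sturmian patterns}
We recall some classical facts \cite{MH40}. A minimal subshift $Y$ is {\bf Sturmian} if $p(n)=n+1$ for all $n$. Its {\bf slope} is the frequency $\theta\notin\mathbb Q$ of one letter, and a word of length $n$ contains that letter $\theta n+O(1)$ times. If the other letter is replaced by a gap of length $g_0$ and this one by a gap of length $g_1$, each point of $Y$ becomes a translate of
\[
\{ig_0+jg_1\mid (i,j)\in\Z^2,\ \theta i-(1-\theta)j\in W\},
\]
where $W$ is a half-open interval of length $1$. This is what we mean by a {\bf canonical $2$-to-$1$ cut and project set}. We allow $g_0/g_1$ to be rational.

If $q_k$ are the denominators of the convergents of $\theta$, then $\ell(n)=q_k+q_{k+1}$ for $q_k\leq n<q_{k+1}$. There is a unique invariant probability measure, and the least frequency of a word of length $n$ is $\min_{1\leq q\leq n}\|q\theta\|$, where $\|\cdot\|$ is the distance to $\Z$. Thus
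\begin{equation}\label{eq: Sturmian}
\lambda(Y)=1+\limsup_{k\to\infty}\frac{q_{k+1}}{q_k},\qquad L(Y)=\limsup_{q\to\infty}\frac{1}{q\|q\theta\|}.
\end{equation}

\section{Return times and low complexity}\label{sec: five}

The following holds without any hypothesis on repetitivity.

\begin{proposition}\label{prop: five}
Every infinite minimal subshift satisfies $\limsup_{n\to\infty}\ell(n+2)/t(n)\geq5$.
\end{proposition}

\begin{proof}
Suppose that $\ell(n+2)\leq(5-\varepsilon)t(n)$ for all $n\geq n_0$, where $0<\varepsilon<1$. Then every word $w$ of length at least $n_0$ has the following property.
\begin{itemize}
\item[($*$)] Each extension of $w$ appears among any four consecutive occurrences of $w$.
\end{itemize}
Indeed, otherwise a return of that extension would span at least five returns of $w$.

There are left special words of every length. By compactness there are points $x^e,x^f\in X$ which agree at all positions $\geq0$ and have different letters $e$, $f$ at position $-1$. Let $x$ be their common right half. Infinitely many prefixes of $x$ are right special: otherwise every occurrence of some prefix would begin a copy of $x$, and $x$ would be periodic. List those of length at least $n_0$ in order as $w_1,w_2,\ldots$, and let $v_j$ be the prefix of length $|w_j|+1$. In every point of $X$, the words $v_j$ and $w_{j+1}$ occur at the same positions.

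Call the letter preceding an occurrence its \emph{colour}. Call an occurrence of $w_j$ \emph{lost} if it is not an occurrence of $v_j$. The word $w_j$ has the extensions $ev_j$ and $fv_j$, and at least one more since it is right special. Any given extension fails to appear at position $0$ in one of $x^e$, $x^f$. By ($*$), it therefore appears among the first three occurrences of $w_j$ at positive positions of $x$. So \emph{$w_j$ has exactly three extensions, and each appears once among these three occurrences}. In particular, every occurrence of $v_j$ has colour $e$ or $f$, and all lost occurrences of $w_j$ have one colour $g_j$. For $j\geq2$ we have $g_j\in\{e,f\}$, and we write $\bar g_j$ for the other colour. We make two claims about any point of $X$.

(a) \emph{No three consecutive occurrences of $v_j$ have the same colour.} Otherwise, take the nearest occurrences of $v_j$ of the other colour on each side. By ($*$) at most three occurrences of $w_j$ lie between these two, so none of them is lost. This gives five consecutive occurrences of $w_j$ with none lost, contrary to ($*$).

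(b) \emph{For $j\geq2$, no two consecutive occurrences of $v_j$ have colour $g_j$.} Otherwise, by (a), four consecutive occurrences of $v_j$ have colours $\bar g_j,g_j,g_j,\bar g_j$. By ($*$) a lost occurrence of $w_j$ lies between the outer two. Then three consecutive occurrences of $w_j$ have colour $g_j$, contrary to (a) for $v_{j-1}$.

Let $j\geq2$. Applying (b) to $x^{g_j}$, the first positive occurrence of $v_j$ in $x$ has colour $\bar g_j$. The second has colour $g_j$, since the first two give the extensions $ev_j$ and $fv_j$. The third has colour $\bar g_j$, by (b). These are the first three positive occurrences of $w_{j+1}$, so their colours are $e,f,g_{j+1}$ in some order. Hence $g_{j+1}=\bar g_j$. The first positive occurrence of $v_{j+1}$ has colour $\bar g_{j+1}=g_j$, so the first positive occurrence of $w_{j+1}$ is lost.

Let $m_j$ be the position of the first positive occurrence of $w_j$. We have shown that, for $j\geq3$, the first three are at $m_j<m_{j+1}<m_{j+2}$. In one of $x^e$, $x^f$, the extension at $m_{j+2}$ appears at none of $0$, $m_j$, $m_{j+1}$. With $n=|w_j|$ this gives $m_{j+2}+t(n)\leq\ell(n+2)$, and therefore
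\[
m_{j+2}\leq(4-\varepsilon)\,t(n)\leq(4-\varepsilon)(m_{j+1}-m_j)\leq\Big(1-\frac{\varepsilon}{4}\Big)\frac{m_{j+1}^2}{m_j}.
\]
So the ratios $m_{j+1}/m_j$ tend to $0$. This is impossible, as they exceed $1$.
\end{proof}

\begin{corollary}\label{cor: low complexity}
If $\lambda(X)<\tau+2$, then $s(n)=1$ for infinitely many $n$.
\end{corollary}

\begin{proof}
Otherwise $p(m)\geq2m-O(1)$. Write $\lambda=\lambda(X)$. A shortest return gives a word of length $n+t(n)$ with period $t(n)$. Lemma \ref{lem: periods}, with $m=t(n)/2+O(1)$, gives $n+t(n)\leq(\lambda+1+o(1))\,t(n)/2$. So $\limsup n/t(n)\leq(\lambda-1)/2$, and Proposition \ref{prop: five} yields $\lambda(\lambda-1)\geq10$. But $(\tau+2)(\tau+1)<9.5$.
\end{proof}

\section{Words with two returns}\label{sec: pivots}

\begin{definition}
A {\bf pivot} is a bispecial word with exactly two returns.
\end{definition}

\begin{lemma}\label{lem: pivots exist}
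If $s(n)=1$, then $X$ has a pivot of length at least $n$.
\end{lemma}

\begin{proof}
There is one right special word $u$ of length $n$, and two letters can follow it. Each choice forces all further letters until $u$ recurs, so $u$ has exactly two returns. While $u$ is not left special, add its forced letter on the left. This keeps it right special, with two returns. The process ends because $X$ has no periodic point.
\end{proof}

Let $w$ be a pivot with returns $a$ and $b$. Cutting the points of $X$ at the occurrences of $w$ gives an infinite minimal subshift $Y$ on the \emph{symbols} $a$ and $b$, called the {\bf derived subshift}. We identify a word $z$ of $Y$ with the word of $X$ which it spells, and $|z|$ always means its length in $X$. Lengths of returns in $Y$ are measured in the same way. The word $z$ occurs exactly where $zw$ does. We say that a word $u$ of $X$ {\bf detects} $z$ if their positions of occurrence differ by a fixed translation.

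Every word of length at most $|w|+1$ occurs in $aw$ or $bw$, starting within $a$ or $b$. Hence $|a|+|b|\geq p(|w|+1)\geq|w|+2$. We define the {\bf scale} and the {\bf excess} of $w$ by
\[
N:=|w|+2,\qquad E:=|a|+|b|-N\geq0.
\]

\begin{lemma}\label{lem: detection}
Let $w$ be a pivot with derived subshift $Y$.
\begin{enumerate}
\item The extensions of a word $z$ in $Y$ correspond bijectively to the extensions of $zw$ in $X$. Each is detected by the corresponding word, which has length $N+|z|$.
\item The bispecial words of $X$ containing $w$ are the words $zw$ with $z$ bispecial in $Y$.
\item If $z$ is a pivot of $Y$, then $zw$ is a pivot of $X$, with the same returns and derived subshift.
\end{enumerate}
\end{lemma}

\begin{proof}
As $w$ is bispecial, $aw$ and $bw$ differ in the letter following the initial $w$, and in the letter preceding the final $w$. So the letters on each side of an occurrence of $w$ determine the symbols on each side, and conversely. This gives (1) and (3). If a word contains $w$ but does not end with it, then the letter following its last $w$ forces the continuation to the end of the next $w$, so the word is not right special. The same holds on the left, and (2) follows.
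\end{proof}

Both $ab$ and $ba$ occur in $Y$, and so does at least one of $aa$ and $bb$. Call $w$ {\bf irregular} if both $aa$ and $bb$ occur, and {\bf regular} otherwise. If, say, $aa$ does not occur, then $b$ is a pivot of $Y$ with returns $b$ and $ba$. We call the pivot $bw$ of $X$ the {\bf successor} of $w$. It has the same excess as $w$.

\begin{definition}\label{def: S}
We say that $X$ has property {\bf S} if some pivot has a Sturmian derived subshift. If moreover the partial quotients of its slope are eventually all equal to $1$, we say that $X$, and any sequence generating it, is of {\bf Fibonacci type}.
\end{definition}

\begin{lemma}\label{lem: regular}
If a pivot and all its iterated successors are regular, then $X$ has property {\bf S}.
\end{lemma}

\begin{proof}
The empty word has three extensions in each of the derived subshifts. A non-empty bispecial word of $Y$ contains the symbol which occurs doubled. By Lemma \ref{lem: detection} it has as many extensions as some bispecial word, with fewer symbols, of the next derived subshift. By induction, every bispecial word of $Y$ has exactly three extensions. So each right special word of $Y$ is a suffix of exactly one right special word with one more symbol, and $s(n)=1$ in $Y$ for all $n$.
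\end{proof}

\begin{lemma}\label{lem: S}
Suppose that $X$ has property {\bf S}, with Sturmian derived subshift $Y$. Then $\lambda(X)=\lambda(Y)$ and $L(X,\mu)=L(Y)$. A repetitive Delone set whose gaps generate $X$ is MLD to a canonical $2$-to-$1$ cut and project set, whose gaps generate a Sturmian derived subshift of $X$.
\end{lemma}

\begin{proof}
There is $g>0$ such that every word $z$ of $Y$ with $k$ symbols has $|z|=gk+O(1)$, and $\mu(zw)$ is $1/g$ times the frequency of $z$ in $Y$. The word $z$ is detected by $zw$. Conversely, each word of $X$ of length $n$ is a subword of some $z$ with $n/g+O(1)$ symbols. These two comparisons give the equalities.

By passing to the successor, whose derived subshift is again Sturmian, we may suppose that the two returns span different distances in the Delone set. The points at which the pivot begins then form a Sturmian point set, each gap of which determines the original points inside it.
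\end{proof}

\section{Proof that $\lambda<\tau+2$ implies {\bf S}}\label{sec: main proof}

Throughout this section $K:=\tau+2$, and we assume that $\ell(m)<Km$ for all $m\geq m_0$. We fix an irregular pivot $w$ which is so long that $|w|,|a|,|b|\geq m_0$. Name its returns so that $|a|\leq|b|$, and put $\alpha=|a|/N$ and $\beta=|b|/N$. Then
\[
\alpha\leq\beta,\qquad\alpha+\beta\geq1.
\]

We use two constraints. Say that a return in $Y$ has \emph{size at least $(i,j)$} if it contains at least $i$ symbols $a$ and $j$ symbols $b$. By Lemma \ref{lem: detection}, if an extension of $z$ has a return of size at least $(i,j)$, then
\begin{equation}\label{eq: return}
i\alpha+j\beta<K\,(1+|z|/N).
\end{equation}
If a power $c^k$ of a symbol occurs, then $c^kw$ has period $|c|$, and Lemma \ref{lem: periods} gives $k|c|+N<(K+1)|c|$. That is,
\begin{equation}\label{eq: power}
|c|/N>\tau^{-2},\ \ \tau^{-1},\ \ \tau\qquad\text{for }k=2,\ 3,\ 4\text{ respectively}.
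\end{equation}
In particular $\alpha>\tau^{-2}$. We note the identities $\tau^{-2}+\tau^{-1}=1$ and
\[
K=3+\tau^{-1}=5-K\tau^{-2}=\sqrt5\,\tau.
\]

A {\bf run} is a maximal block of equal symbols. It is {\bf short} if it has one symbol, and {\bf long} otherwise. Two $a$-runs are \emph{consecutive} if a single $b$-run separates them, and likewise for $b$-runs.

\begin{proposition}\label{prop: runs}
There is $k\in\{1,2\}$ such that every $a$-run is $a^2$ and every $b$-run is $b^k$ or $b^{k+1}$. Both kinds of $b$-run occur.
\end{proposition}

\begin{proof}
The last assertion follows from the first, since $Y$ is not periodic. In this proof the length of a run is its number of symbols.

\emph{Step 1: no two consecutive $a$-runs are short, and likewise for $b$-runs.} By \eqref{eq: return}, no two-symbol word has a return of size at least $(4,4)$. A return of $aa$ across $h\geq2$ short $a$-runs contains $h+2$ symbols $a$ and $h+1$ runs of $b$. So $h=2$, and these three $b$-runs are short. The return of $bb$ across them then has size at least $(4,5)$, a contradiction. This argument is symmetric in $a$ and $b$.

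\emph{Step 2: $aaa$ does not occur.} Otherwise $\beta\geq\alpha>\tau^{-1}$. As $6\tau^{-1}>K$, every return of a two-symbol word has at most five symbols. By Step 1, a return of $aa$ across a short $a$-run has at least six symbols, and likewise for $bb$. So all runs are long. The returns of $ab$ and $ba$ show that two adjacent runs have total length at most $5$. Thus all runs have length $2$ or $3$, and those adjacent to $aaa$ have length $2$.

A return of $aaa$ across two $a$-runs of length $2$ has at least $13$ symbols. It would give $13\alpha<K(1+\alpha)$, so $\alpha<0.39$, which is false. Hence every $b$-run is adjacent to $aaa$, and has length $2$. As $Y$ is not periodic, some $a$-run has length $2$ and some two consecutive $a$-runs have length $3$. The return of $baab$ across the latter has at least $14$ symbols. This gives $14\alpha<K(1+2\alpha)$, so $\alpha<0.54$, which is again false.

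\emph{Step 3: if $bbb$ occurs, the proposition holds with $k=2$.} Now $\beta>\tau^{-1}$. The word $b^4$ does not occur, since it would give $\beta>\tau$ and a return of $ab$ of size at least $(1,4)$. From $\alpha>\tau^{-2}$ and $\beta>\tau^{-1}$ we obtain
\begin{equation}\label{eq: three}
3\alpha+4\beta>K,\qquad5\alpha+5\beta>K(1+\alpha),\qquad6\alpha+6\beta>K(1+\beta).
\end{equation}
A short $a$-run adjacent to $bbb$ would give a return of $aa$ of size at least $(3,4)$. So $aabbbaa$ occurs. If $bab$ occurred, its return across this word would have size at least $(5,5)$. So every $a$-run is $a^2$.

By Step 1, a return of $bbb$ across two shorter $b$-runs has size at least $(6,6)$, which \eqref{eq: three} excludes. Hence, of any two consecutive $b$-runs, one is $bbb$. Suppose that $aba$ occurs. A return of $aba$ across two long $b$-runs also has size at least $(6,6)$. So the lengths of the $b$-runs alternate between $1$ and $3$, and $Y$ is periodic. Therefore no $b$-run is short.

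\emph{Step 4: if $bbb$ does not occur, the proposition holds with $k=1$.} All runs have length $1$ or $2$. Suppose, for a contradiction, that some $a$-run is short. We have
\[
(5-K)\alpha+6\beta\geq\tfrac12(11-K)>K,\qquad 6\alpha+(7-K)\beta\geq 7-K+\tau^2\alpha>K.
\]
So $bab$ has no return of size at least $(5,6)$, and $aba$ has none of size at least $(6,7)$.

If all $b$-runs were long, then by non-periodicity two consecutive $a$-runs would be long, giving a return of $bab$ of size at least $(5,6)$. So both symbols have short runs. By Step 1, four consecutive runs of one symbol have total length at least $6$. The two excluded sizes then show that no three consecutive runs of one symbol are long. Let $(r_m)_{m\in\Z}$ list the lengths of all the runs of a point of $Y$, in order. We have shown:
\begin{itemize}
\item[(i)] in each of the sequences $(r_{2m})$ and $(r_{2m+1})$, successive entries equal to $1$ are $2$ or $3$ places apart.
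\end{itemize}

The four symbols around the junction of runs $m$ and $m+1$ record precisely the parity of $m$ and the pair $(r_m,r_{m+1})$. Suppose that they next occur at the junction $m+2h$. The number of symbols of each kind in this return is the sum of a cyclic sequence of $h$ run lengths with no two adjacent entries $1$, so it is at least $3h/2$. For $h\geq5$ the return has size at least $(8,8)$. This contradicts \eqref{eq: return}, as $(8-K)(\alpha+\beta)>K$. Hence:
\begin{itemize}
\item[(ii)] for each $m$ there is $1\leq h\leq4$ with $(r_{m+2h},r_{m+2h+1})=(r_m,r_{m+1})$.
\end{itemize}

Suppose that no two adjacent entries of $(r_m)$ equal $1$. Then $r_m=1$ implies $r_{m-1}=r_{m+1}=2$, and so $r_{m+2}=2$ and $r_{m+3}=1$ by (i). This makes $Y$ periodic.

So $r_m=r_{m+1}=1$ for some $m$. By (i) and (ii), this pair first recurs with $h=2$ or $h=3$; note that a recurrence at $h=4$ forces one at $h=2$. Thus, from here on, $(r_m)$ is a concatenation of the blocks $1122$ and $112222$. Both appear infinitely often, as $Y$ is not periodic. At junctions of parity opposite to that of $m$, the pair $(2,2)$ appears once in each $112222$ and nowhere else. Its return across a block $1122$ has $h\geq5$, contrary to (ii).
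\end{proof}

The configurations in Proposition \ref{prop: runs} increase the excess. We now show that this extra excess prevents any later irregularity.

\begin{proposition}\label{prop: once}
Under the assumptions of this section, $X$ has property {\bf S}.
\end{proposition}

\begin{proof}
By Proposition \ref{prop: runs}, the word $z=b^ka^2b^k$ occurs once around each $a$-run. It is a pivot of $Y$, with returns $b^ka^2$ and $b^ka^2b$. So $w_0:=zw$ is a pivot of $X$. Its returns have lengths
\[
x_0=2|a|+k|b|,\qquad x_1=x_0+|b|,
\]
and its excess is $E_0=2|a|+|b|-N\geq|a|$. Put $x_{j+2}=x_{j+1}+x_j$. Since $N<\tau^2|a|$, we have $|b|=E_0+N-2|a|<\tau E_0$. Therefore, for all $j\geq0$,
\begin{equation}\label{eq: golden}
|\tau x_j-x_{j+1}|\leq|\tau x_0-x_1|=\Big|2\tau^{-1}|a|+(k\tau^{-1}-1)|b|\Big|<2E_0.
\end{equation}

We construct pivots $w_j$ of excess $E_0$, each with a shorter return $A$ of length $x_j$ and a longer return $B$ of length $x_{j+1}$, such that
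\begin{center}
the symbols $B$ and $A$ are detected by words of lengths $x_j-E_0$ and $x_{j+1}-E_0$, respectively.
\end{center}
For $j=0$, the symbols $B$ and $A$ correspond to the words $b^{k+1}$ and $ab^ka$ of $Y$. These are detected at lengths $N+(k-1)|b|=x_0-E_0$ and $N+k|b|=x_1-E_0$, as required. In particular, all the detecting words have length at least $m_0$.

Given $w_j$, suppose that $AA$ occurs. Then $B$ has a return of length at least $x_{j+1}+2x_j$, so
\[
x_{j+1}+2x_j<K(x_j-E_0),\qquad\text{that is,}\qquad\tau x_j-x_{j+1}>KE_0.
\]
This contradicts \eqref{eq: golden}. So $w_j$ is regular, and its successor $w_{j+1}$ has returns $B$ and $BA$, of lengths $x_{j+1}$ and $x_{j+2}$. The new longer symbol corresponds to $A$, which is detected at length $x_{j+1}-E_0$. The new shorter symbol corresponds to $BB$, which is detected at length $|w_j|+2=x_{j+2}-E_0$. This completes the induction, and Lemma \ref{lem: regular} applies to $w_0$.
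\end{proof}

\begin{theorem}\label{thm: rigidity}
If $\lambda(X)<\tau+2$, then $X$ has property {\bf S}.
\end{theorem}

\begin{proof}
By Corollary \ref{cor: low complexity} and Lemma \ref{lem: pivots exist} there are arbitrarily long pivots. Take one of length $n$ with $n,t(n)\geq m_0$, and pass to successors for as long as possible. If they are all regular, apply Lemma \ref{lem: regular}. If we reach an irregular pivot, apply Proposition \ref{prop: once}.
\end{proof}

Together with Lemmas \ref{lem: Delone} and \ref{lem: S} and Equation \eqref{eq: Sturmian}, this proves the first part of Theorem \ref{thm: main}.

\begin{proof}[Proof of Corollary \ref{cor: Rauzy}]
We may assume that $R(n)$ is always finite, so that the sequence generates an infinite minimal subshift $X$, with $\limsup R(n)/n=\lambda(X)+1$. Either $\lambda(X)\geq\tau+2>2+\sqrt2$, or $X$ has property {\bf S} and $\lambda(X)$ is given by \eqref{eq: Sturmian}. If the partial quotients are eventually all $1$, or eventually all $2$, then $\limsup q_{k+1}/q_k$ is $\tau$ or $1+\sqrt2$, respectively. In any other case there are infinitely many partial quotients which are at least $3$, or are equal to $2$ and preceded by $1$. Then $\limsup q_{k+1}/q_k\geq5/2>1+\sqrt2$.
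\end{proof}

\section{Proof that $L<9/4$ implies {\bf S}}\label{sec: weights}

In this section $K:=9/4$, and we assume that $\mu(u)>1/(K|u|)$ for all sufficiently long words $u$ of $X$. Entropy takes the place of Proposition \ref{prop: five}.

\begin{lemma}\label{lem: entropy}
We have $s(n)=1$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $H_n=-\sum_{|u|=n}\mu(u)\log\mu(u)$, so that $H_n\leq\log(Kn)$ for large $n$. We have
\[
H_{n+1}-H_n=\sum_{|u|=n}\sum_{c}\mu(uc)\log\frac{\mu(u)}{\mu(uc)},\qquad\text{where }\mu(u)=\sum_c\mu(uc).
\]
The inner sum is increasing in each $\mu(uc)$. If $k$ letters can follow $u$, it is therefore at least $k\log k/(K(n+1))$, and $k\log k\geq(k-1)\log4$. So $H_{n+1}-H_n\geq s(n)\log4/(K(n+1))$. As $2\log4>K$, we cannot have $s(n)\geq2$ for all large $n$.
\end{proof}

\begin{lemma}\label{lem: weights regular}
Every sufficiently long pivot is regular.
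\end{lemma}

\begin{proof}
Let $w$ be a long irregular pivot. Define $\alpha\leq\beta$ as before, and put $\eta=E/N=\alpha+\beta-1$. For a word $z$ of $Y$ let $\nu(z)=KN\mu(zw)$. By Lemma \ref{lem: detection}, every extension of $z$ has $\nu>1/(1+|z|/N)$. In particular $\nu(a)=\nu(aa)+\nu(ab)>2$, and likewise $\nu(b)>2$. The identity $|a|\mu(aw)+|b|\mu(bw)=1$ becomes
\begin{equation}\label{eq: budget}
2\eta+\alpha(\nu(a)-2)+\beta(\nu(b)-2)=\tfrac14,
\end{equation}
in which all three terms are non-negative.

We first show that $\alpha+\eta>2/5$. Otherwise $m:=|a|+E\leq2N/5$ is at most $|w|$. The word $aw$ has at most $|a|$ subwords of length $m$, so at least $E+1$ words of $X$ of this length are missing from it. They occur in $bw$, starting within $b$ and not contained in the initial $w$. There are at most $|b|-|w|+m-1=2E+1$ such positions, so one of these words occupies exactly one of them. That word detects $b$, and so $\nu(b)>N/m\geq5/2$. As $\beta\geq1/2$, this contradicts \eqref{eq: budget}.

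Since $Y$ is not periodic, some symbol $c$ has runs of two different lengths. Let $\bar c$ be the other symbol, and $\gamma=|c|/N$. If $\bar cc\bar c$ does not occur, then $ccc$ does and $\nu(c)=2\nu(c\bar c)+\nu(ccc)$. If $ccc$ does not occur, then $\bar cc\bar c$ does and $\nu(c)=2\nu(cc)+\nu(\bar cc\bar c)$. In both cases $\nu(c)>2+1/(1+\gamma)$. If both words occur, then $c$ has four extensions and $\nu(c)>4/(1+\gamma)$. For $\gamma\leq1$ it follows that
\[
\gamma(\nu(c)-2)>\frac{\gamma}{1+\gamma}\min\{1,2-2\gamma\}\geq\frac23\min\{\gamma,1-\gamma\},
\]
and for $\gamma>1$ the inequality between the outer terms is trivial. Finally, $\min\{\gamma,1-\gamma\}\geq\min\{\alpha,1-\beta\}=\alpha-\eta$. So \eqref{eq: budget} gives
\[
\tfrac14>2\eta+\tfrac23(\alpha-\eta)\geq\tfrac23(\alpha+\eta)>\tfrac4{15},
\]
which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: weights}]
If $L(X,\mu)<9/4$, then $X$ has property {\bf S} by Lemmas \ref{lem: entropy}, \ref{lem: pivots exist}, \ref{lem: weights regular} and \ref{lem: regular}. Under {\bf S}, Lemma \ref{lem: S} shows that $L(X,\mu)$ is the Lagrange constant of the slope. By the classical theorems of Hurwitz and Markov, this is $\sqrt5$ if the partial quotients are eventually all $1$, and at least $\sqrt8$ otherwise.
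\end{proof}

\section{Further results and examples}\label{sec: further}

\subsection{A pattern at the threshold}
We now prove the second part of Theorem \ref{thm: main}. Consider the substitutions
\[
\varphi\colon a\mapsto b,\ b\mapsto ba,\qquad\qquad\psi\colon a\mapsto baa,\ b\mapsto baab.
\]
Let $\sigma_1,\sigma_2,\ldots$ consist of three copies of $\varphi$, then $\psi$, then four copies of $\varphi$, then $\psi$, and so on. Let $X_j$ be the subshift whose words are the subwords of $\sigma_{j+1}\cdots\sigma_i(b)$ for $i>j$. It is minimal, since $\varphi^2$ and $\psi$ send each letter to a word containing both.

The word $b$ (if $\sigma_{j+1}=\varphi$) or $baab$ (if $\sigma_{j+1}=\psi$) is a pivot of $X_j$, with returns $\sigma_{j+1}(a)$, $\sigma_{j+1}(b)$ and derived subshift $X_{j+1}$. The subshift $X:=X_0$ is infinite, as otherwise the periods of the $X_j$ would decrease forever. We obtain pivots $w_j$ of $X$ with derived subshifts $X_j$. Let $a_j\leq b_j$ be the lengths of their returns, and $N_j$, $E_j$ their scales and excesses. A step $\varphi$ preserves the excess, and a step $\psi$ adds $a_j$ to it. Near the ends of the ever longer blocks of $\varphi$ we have
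\begin{equation}\label{eq: limit}
(a_j,b_j,E_j)/N_j\longrightarrow(\tau^{-2},\tau^{-1},0).
\end{equation}
The ratio $E_j/(a_j+b_j)$ is largest just after a step $\psi$, where it tends to $\tau^{-2}/(3+\tau^{-2})<1/8$. So $a_j+b_j\leq\frac87N_j$ for large $j$.

If $u$ is not bispecial, then one of the outer letters of $cud$ is forced, and can be removed without changing the return times. To bound $\lambda(X)$ it is therefore enough to consider extensions of bispecial words. By Lemma \ref{lem: detection} the bispecial words are the $zw_j$, where $z$ is empty if $\sigma_{j+1}=\varphi$, and $z$ is empty, $a$ or $b$ if $\sigma_{j+1}=\psi$. The $b$-runs of $X_i$ have at most two symbols, except when $(\sigma_{i+1},\sigma_{i+2})=(\varphi,\psi)$, in which case they have at most three.

Let $\sigma_{j+1}=\varphi$. The words $ab$ and $ba$ have returns of length at most $a_j+3b_j$, and $bb$ corresponds to the symbol $a$ of $X_{j+1}$. Unless $(\sigma_{j+2},\sigma_{j+3})=(\varphi,\psi)$, all these returns have length at most $2a_j+3b_j\leq\frac{24}7N_j$. In the exceptional case they have length at most $3a_j+4b_j=(\tau+2+o(1))N_j$, by \eqref{eq: limit}.

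Let $\sigma_{j+1}=\psi$, so that $X_{j+1}$ contains neither $aa$ nor $bbb$. The extension $aba$ corresponds to the symbol $a$ of $X_{j+1}$. Its returns have length at most $6a_j+5b_j$, and it is detected at length $N_j+b_j$. Each of the other extensions occurs once per symbol, or once per symbol $b$, of $X_{j+1}$. Their returns have length at most $4a_j+3b_j$, and they are detected at lengths at least $N_j$. By \eqref{eq: limit}, both ratios are eventually below $3.4$.

Thus $\lambda(X)\leq\tau+2$. Let $\Lambda$ be obtained from a point of $X$ by using two different gap lengths. Let $G_j\leqslant\R$ be generated by the frequencies in $\Lambda$ of the two symbols of $X_j$. Then $G_j\leqslant G_{j+1}$. If the $G_j$ have rank two, the index is $2$ at each step $\psi$, whose matrix has determinant $2$. If they have rank one, their union is not cyclic, because the frequencies tend to $0$. In either case the patch frequencies of $\Lambda$ do not lie in a finitely generated group.

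The group generated by the patch frequencies is an MLD invariant. For a $2$-to-$1$ scheme whose window is a finite union of intervals, it is finitely generated. Indeed, up to a fixed factor the frequencies are the lengths of the acceptance domains, whose endpoints lie in the group generated by the projected lattice and the endpoints of the window. So $\Lambda$ is not MLD to any such set. By the first part of Theorem \ref{thm: main}, it follows that $\lambda(\Lambda)=\tau+2$. \qed

\subsection{Repetitivity constants in higher dimensions}
The first argument is a quantitative form of the repulsion of patches in {\bf LR} sets; compare \cite{Len}. The second uses a version of the period doubling pattern.

\begin{proof}[Proof of Theorem \ref{thm: higher}(1)]
Choose $c$ so that every point of $\R^d$ is within $c$ of $\Lambda$. As $\Lambda$ is not a crystal, there are arbitrarily large $r$ for which two points $y,y+v\in\Lambda$ have the same $r$-patch but different $(r+1)$-patches. We may take $\|v\|\leq\rho(r+1)$.

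Call $z$ a \emph{defect} if exactly one of $z$, $z+v$ lies in $\Lambda$. There is a defect $z$, but there is none in $B_r(y)$. Let $P$ be the patch of radius $\|v\|/2+c$ at a point of $\Lambda$ within $c$ of $z+v/2$. Every occurrence of $P$ carries a defect with it, so none is centred within $r-c$ of $y+v/2$. Hence $\rho\big(\rho(r+1)/2+c\big)\geq r-2c$, which gives $\lambda^2/2\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: higher}(2)]
Let $\xi=2^{1/d}$, and let $\Gamma_j$ be the lattice generated by the vectors $\xi^ie_{i\bmod d}$ for $j\leq i<j+d$. Then $\Gamma_{j+1}$ has index $2$ in $\Gamma_j$. In the maximum norm, $\Gamma_j$ has minimal distance $\xi^j$ and covering radius $\xi^{j-1}$. Put
\[
\Lambda=\bigcup_{j\geq0\text{ even}}\Gamma_j\setminus\Gamma_{j+1}.
\]
A vector of $\Gamma_j\setminus\Gamma_{j+1}$ moves $\Gamma_{j+1}$, which meets both $\Lambda$ and its complement, onto a set which does not. So $\Lambda$ has no non-zero period.

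Given a large $r$, let $j$ be least with $\xi^j>2r$. A ball of radius $r$ contains at most one point of $\Gamma_j$. Translation by $\Gamma_j$ preserves membership of $\Lambda$ outside $\Gamma_j$, and translation by a suitable coset of $\Gamma_{j+2}$ in $\Gamma_j$ also preserves it at that one point. Hence $\rho(r)\leq\xi^{j+1}\leq2\xi^2r$.
\end{proof}

\subsection{Positivity of weights without linear repetitivity}

\begin{proof}[Proof of Theorem \ref{thm: higher}(3)]
We construct a $\{0,1\}$-valued configuration on $\Z^2$. It gives a Delone set on adding to $\Z^2$ the point $x+(1/3,0)$ for each $x$ labelled $1$. Products with Fibonacci sets then give examples for $d>2$.

Let $r_m$ be the infinite row whose entries $1$ are at $6^m\Z$. Define finite stacks of rows by $B_0=r_0$ and
\[
B_{m+1}=B_m\,r_{m+1}\,B_m\,S_m,\qquad S_m=T_{m,0}T_{m,1}\cdots T_{m,D}\,T_{m,D}\cdots T_{m,1}T_{m,0},
\]
where $D=\lfloor m/2\rfloor$ and $T_{m,e}$ consists of $3^e$ copies of $B_{m-e}$. The stack $B_m$ has horizontal period $6^m$. For $i<m$, it begins and ends with $B_i$ and contains $B_iB_i$. Our configuration is the limit of $B_mB_m$, with the junction at the origin.

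The heights satisfy $h_{m+1}=1+2h_m+2\sum_{e\leq D}3^eh_{m-e}$. After division by $6^{m+1}$, the coefficients of the terms $h_i/6^i$ sum to $1-2^{-D}/3$, so $h_m\ll6^m$. The same recursion, keeping only the terms with $e\leq(m-i)/2$, shows that $B_m$ contains at least
\[
6^{m-i}\prod_{k\geq0}\big(1-2^{-\lfloor k/2\rfloor}/3\big)\gg6^{m-i}
\]
copies of $B_i$. In particular $h_m\asymp6^m$. For each $i$, the configuration is a stack of blocks $B_{i'}$ with $i\leq i'\leq2i$, separated by at most single rows. So it is repetitive, and the copies of $B_i$ have uniform lower vertical density $\gg6^{-i}$.

There is no horizontal period, because all the $r_m$ occur. Any other period would, for large $m$, move $r_{m+1}$ onto a row of $B_m$, which is impossible. Property {\bf LR} fails, because $T_{2i,i}$ has height $\asymp18^i$ and horizontal period $6^i$, so it misses a segment of $r_{i+1}$ of length $6^i+1$.

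It remains to prove {\bf PW}. Let $P$ be a square pattern of side $h$, and let $m$ be least such that $P$ occurs in $B_{m+1}$. Fix a small absolute constant $\delta>0$. The lower frequency of $P$ is $\gg6^{-2m}$, so we may assume that $h\leq\delta6^m$.

The occurrence of $P$ does not meet $r_{m+1}$. Otherwise it would lie in $B_{m-1}r_{m+1}B_{m-1}$, and $P$ would also occur in $B_{m-1}r_mB_{m-1}$, which is part of $B_m$. To see this, keep the horizontal position if $P$ has an entry $1$ in the middle row, and otherwise shift it by a multiple of $6^{m-1}$ so as to avoid $6^m\Z$. Nor does the occurrence meet one of the blocks $B_m$ or $B_{m-1}$ listed in the definition of $B_{m+1}$, since it would then lie within that block or within a copy of $B_{m-2}B_{m-2}$. So it lies in $S_m$, and the least $e$ for which it meets $T_{m,e}$ is at least $2$.

The stack $T_{m,e}$ has height $\asymp6^m2^{-e}$. Suppose that $h\leq\delta6^m2^{-e}$. Then $P$ lies in a power of $B_{m-e}$, or crosses a single junction of $T_{m,e}$ and $T_{m,e+1}$. It therefore occurs in $T_{m-1,e-1}$, or at a junction of $T_{m-1,e-1}$ and $T_{m-1,e}$, contrary to the choice of $m$. Hence $h>\delta6^m2^{-e}$. The rows which $P$ meets have common period $6^{m-e}$, so its lower frequency is
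\[
\gg6^{-m}\cdot6^{e-m}\geq4^e\,6^{-2m}\gg h^{-2}.\qedhere
\]
\end{proof}

\end{document}
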